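\documentclass[12pt]{article}
\usepackage[left=1in,right=1in,top=1in,bottom=1.5in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\title{Uniform $s$-cross-intersecting families via reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mathcal A,\mathcal B$ be non-empty families of $k$-subsets of $\{1,\ldots,n\}$ such that each member of $\mathcal A$ shares at least $s$ elements with each member of $\mathcal B$. A theorem of Wang and Zhang, and of Frankl and Kupavskii, says that for $k>s$ and $n>2k-s$ the sum $|\mathcal A|+|\mathcal B|$ is largest when one of the families consists of a single set.

We give a short injective proof for the whole range of parameters. After shifting, the theorem follows from one reflection of lattice walks.
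\end{abstract}
MSC classification: 05D05

\section{Introduction}

We write $[n]$ for $\{1,\ldots,n\}$ and $\binom{[n]}{k}$ for the family of $k$-subsets of $[n]$. A family is \textit{intersecting} if no two of its members are disjoint. The study of such families goes back to the following theorem.

\begin{thm}[Erd\H os, Ko, and Rado \cite{EKR}]
For $n\ge 2k$, an intersecting subfamily of $\binom{[n]}{k}$ has at most $\binom{n-1}{k-1}$ members.
\end{thm}

Many of its relatives concern two families. Families $\mathcal A$ and $\mathcal B$ are \textit{$s$-cross-intersecting} if $|A\cap B|\ge s$ whenever $A\in\mathcal A$ and $B\in\mathcal B$. The largest total size of such a pair was first found for $s=1$.

\begin{thm}[Hilton and Milner \cite{HM}]\label{thmhm}
For $n\ge 2k$, two non-empty $1$-cross-intersecting subfamilies of $\binom{[n]}{k}$ have total size at most $\binom nk-\binom{n-k}{k}+1$.
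\end{thm}

For general $s$, put $\mathcal C=\{C\in\binom{[n]}{k}: |C\cap[k]|\ge s\}$. The families $\{[k]\}$ and $\mathcal C$ are $s$-cross-intersecting, and no non-empty pair does better.

\begin{thm}[Wang and Zhang \cite{WZ}; Frankl and Kupavskii \cite{FK}]\label{thmmain}
Let $k>s\ge 1$ and $n>2k-s$. The maximum of $|\mathcal A|+|\mathcal B|$ over all non-empty $s$-cross-intersecting families $\mathcal A,\mathcal B\subset\binom{[n]}{k}$ equals $|\mathcal C|+1$.
\end{thm}

Wang and Zhang prove more: they allow different uniformities and describe the extremal pairs. Their proof rests on a structure theory for extremal independent sets in symmetric bipartite graphs, together with an analysis of the primitivity of the group action. Frankl and Kupavskii quote Theorem \ref{thmhm} for $s=1$. For $s\ge2$ they shift the families, pass to a weighted graph of orbits by means of fractional vertex covers, and split this graph into paths, along which they compare products of binomial coefficients. Gupta, Mogge, Piga and Sch\"ulke \cite{GMPS} have another approach, which handles any number of families and gives Theorem \ref{thmmain} for $n\ge 3k-s$.

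In this note we prove Theorem \ref{thmmain} by writing down, for shifted families, an injection from $\mathcal A\setminus\{[k]\}$ to $\mathcal C\setminus\mathcal B$. The proof uses no group actions, no matching theory and no binomial estimates, and it treats all $n,k,s$ at once.

The tools are old. Shifting comes from \cite{EKR}, and the use of walks and of the classical reflection principle for shifted families is due to Frankl \cite{F78,F87}. The closest earlier arguments are Frankl's injective proofs of Hilton--Milner type results in \cite{F19} and \cite[Section~5]{F22}. They concern $s=1$ and complement a set on an initial segment of $[n]$; for $s=1$ our map is his. What we add is the choice of the segment for general $s$, namely the one between the first and last visits of the walk to height $s-1$, and the observation that $\mathcal C\setminus\{[k]\}$ is symmetric about this height.

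\section{Preliminaries}

We need two standard facts about shifting (see \cite{F87}), and we include their proofs. A family is \textit{shifted} if, along with any member $F$, it contains $(F\setminus\{j\})\cup\{i\}$ for all $i<j$ with $i\notin F$ and $j\in F$. A non-empty shifted subfamily of $\binom{[n]}{k}$ contains $[k]$, as one sees by taking a member with the least sum of elements.

\begin{lem}\label{lemshift}
Any $s$-cross-intersecting families $\mathcal A,\mathcal B\subset\binom{[n]}{k}$ can be replaced by shifted $s$-cross-intersecting subfamilies of $\binom{[n]}{k}$ of the same sizes.
\end{lem}

\begin{proof}
Let $\tau$ be the transposition of $i<j$. In both families, replace each member $F$ with $i\notin F$, $j\in F$ by $\tau F$, unless $\tau F$ is already in that family. This keeps the sizes. The intersection of $A\in\mathcal A$ and $B\in\mathcal B$ can shrink only if exactly one of them moves, say $A$, while $i\notin B$ and $j\in B$. But then $\tau B\in\mathcal B$, so $|\tau A\cap B|=|A\cap\tau B|\ge s$. Each move lowers the sum of the elements of a set, so repeating the operation leads to shifted families.
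\end{proof}

The \textit{walk} of a set $F\subset[n]$ starts at height $0$. Its $x$-th step goes up by $1$ if $x\in F$ and down by $1$ otherwise. Thus its height at time $x$ is
$$h_F(x)=2|F\cap[x]|-x,\qquad x=0,1,\ldots,n.$$

\begin{lem}[Frankl]\label{lemwalk}
Let $\mathcal A,\mathcal B$ be shifted and $s$-cross-intersecting. Then for all $A\in\mathcal A$ and $B\in\mathcal B$ the maximum of $h_A+h_B$ is at least $2s$.
\end{lem}

\begin{proof}
We use induction on $|A\cap B|$. At step $x$ the function $h_A+h_B$ rises by $2$ if $x\in A\cap B$, falls by $2$ if $x\notin A\cup B$, and stays level otherwise. If no fall precedes a rise, its maximum is $2|A\cap B|\ge 2s$. Otherwise there are a fall $i$ and a rise $j>i$ with only level steps between them. Replace $B$ by $(B\setminus\{j\})\cup\{i\}\in\mathcal B$. This fills in the valley between steps $i$ and $j$, so the maximum is unchanged, while $|A\cap B|$ drops by one.
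\end{proof}

\section{Proof of Theorem \ref{thmmain}}

The pair $\{[k]\},\mathcal C$ gives the lower bound. For the upper bound we may assume, by Lemma \ref{lemshift}, that $\mathcal A$ and $\mathcal B$ are shifted. Then both contain $[k]$, and so both are contained in $\mathcal C$.

For $F\in\binom{[n]}{k}$, take the part of its walk between the first and the last visit to height $s-1$, and reflect it in this height (see Figure \ref{fig}). If there is no visit, change nothing. The endpoints stay in place, so we obtain the walk of a $k$-set $F^*$. The reflection preserves the distance from height $s-1$:
\begin{equation}\label{eqdist}
|h_{F^*}(x)-(s-1)|=|h_F(x)-(s-1)|\qquad\text{for all }x.
\end{equation}
In particular, both walks visit this height at the same times, and hence $F^{**}=F$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.6]
\draw[gray,->] (0,0)--(15,0) node[right,black]{$x$};
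\draw[dotted,thick] (0,2)--(15,2) node[right]{$s-1$};
\draw[gray,line width=2pt] (7,-1)--(7,5);
\node[above] at (7,5) {$k-2$};
\node[below] at (7,-1) {$2s-k$};
\draw[very thick] (0,0)--(1,1)--(2,0)--(4,2)--(6,4)--(9,1)--(10,2)--(13,-1)--(14,0);
\draw[very thick,dashed] (4,2)--(6,0)--(9,3)--(10,2);
\fill (4,2) circle (5pt);
\fill (10,2) circle (5pt);
\node at (4.8,3.7) {$F$};
\node at (9.3,3.6) {$F^*$};
\end{tikzpicture}
\caption{The reflection for $n=14$, $k=7$, $s=3$. The walks of the sets in $\mathcal C\setminus\{[k]\}$ are exactly those that meet the vertical bar at $x=k$.}\label{fig}
\end{figure}

\textit{If $F\in\mathcal A$, then $F^*\notin\mathcal B$.} On the reflected part we have $h_F+h_{F^*}=2s-2$. Everywhere else both walks are below height $s-1$, because they start at $0\le s-1$ and end at $2k-n\le s-1$. Thus $h_F+h_{F^*}$ never reaches $2s$, and Lemma \ref{lemwalk} gives the claim.

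\medskip
\textit{If $F\in\mathcal C\setminus\{[k]\}$, then $F^*\in\mathcal C\setminus\{[k]\}$.} This family is defined by $s\le|F\cap[k]|\le k-1$, that is, by
$$2s-k\le h_F(k)\le k-2.$$
The midpoint of this interval is $s-1$, so the claim follows from \eqref{eqdist}.

\medskip
Therefore $F\mapsto F^*$ is an injection from $\mathcal A\setminus\{[k]\}$ to $\mathcal C\setminus\mathcal B$, and $|\mathcal A|-1\le|\mathcal C|-|\mathcal B|$. \qed

\end{document}
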